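\documentclass[11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\pq}{\mathbf{P}}
\newcommand{\on}{\text{ on }}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{Persistence above a Quenched Random Wall: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B$ and $W$ be independent Brownian motions. Mallein and Mi\l{}o\'s proved that
$\pp(\forall_{s\le t}\,1+B_s\ge\beta W_s\,|\,W)=t^{-\gamma(\beta)+o(1)}$, where $\gamma(\beta)$ is
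deterministic and exceeds $1/2$ whenever $\beta\ne0$. We give a short proof of their theorem in
full, based on treating the height of the wall as a second parameter. The strict inequality follows
from one Gaussian tilt and Jensen's inequality. The method also covers Ornstein-Uhlenbeck processes
and random walks in random environment. Combined with Ehrhard's inequality, it shows that $\gamma$
is strictly convex and grows quadratically, as they conjectured.
\end{abstract}

\section{Introduction and main results}

A Brownian motion remains above a fixed negative level until time $t$ with probability of order
$t^{-1/2}$. The number $1/2$ is the basic example of a persistence exponent, see the survey
\cite{AS}. It is insensitive to small deformations of the barrier, but a barrier of size $s^{1/2}$
at time $s$ can change it. A frozen Brownian path has exactly this critical size, and Mallein and
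Mi\l{}o\'s \cite{MM} showed that such a wall produces a deterministic exponent larger than $1/2$.

This paper gives a simpler proof of their result. In logarithmic time the wall becomes stationary,
and we raise it by a constant $\lambda$. The exponent is convex in $\lambda$, and we use this twice.
First, convexity gives continuity, which lets us discard the conditions at the two ends of the time
interval. Second, it forces the annealed exponent to increase at least linearly in $\lambda$,
whereas shifting the law of the wall by $\lambda$ costs only order $\lambda^2$. This mismatch
separates the quenched exponent from the annealed one.

\subsection{Brownian motion over a Brownian wall}

The main result is \cite[Theorem 1.1]{MM}. Throughout, we follow the numbering of the arXiv version.

\begin{thm}\label{thm:BM}
Let $B,W$ be independent standard Brownian motions. There is a function $\gamma:\R\to\R$ such that,
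whenever $\beta\in\R$, $x>0$ and $0\le a<b\le+\infty$,
\[
 \lim_{t\to+\infty}\frac{\log\pp\big(\forall_{s\le t}\,x+B_s\ge\beta W_s,\
 B_t-\beta W_t\in(a\sqrt t,b\sqrt t)\,\big|\,W\big)}{\log t}=-\gamma(\beta)
\]
a.s.\ and in $L^p$ for all $1\le p<\infty$. This function is even and convex, and
\[
 \gamma(\beta)>\gamma(0)=1/2\qquad\text{for }\beta\ne0.
\]
In particular, it increases strictly to $+\infty$ on $[0,+\infty)$.
\end{thm}

We also obtain the statement conjectured in \cite[Remark 1.2 and Section 7]{MM}.

\begin{cor}\label{cor:shape}
The function $\gamma$ is strictly convex, and $\gamma(\beta)/\beta^2$ has a limit in $(0,+\infty)$
as $\beta\to+\infty$.
\end{cor}

\subsection{Ornstein-Uhlenbeck processes}

An Ornstein-Uhlenbeck (OU) process of rate $\mu>0$ solves $\mathrm dX_s=\mathrm d\xi_s-\mu X_s\dd s$,
with $\xi$ a standard Brownian motion. Theorem \ref{thm:BM} corresponds to two such processes of
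equal rates. The same proof allows different rates, as in \cite[Theorem 1.6]{MM}.

\begin{thm}\label{thm:OU}
Let $\tilde X,\tilde Y$ be independent OU processes of rates $\mu_1,\mu_2$, started from points
$x,y$ with $x>\beta y$. For $0\le a<b\le+\infty$ put
\begin{equation}\label{eq:event}
 \mathcal E_t:=\{\forall_{s\le t}\,\tilde X_s\ge\beta\tilde Y_s,\ \tilde X_t-\beta\tilde Y_t\in(a,b)\}.
\end{equation}
Then the limits
\[
 \gamma_{\mu_1,\mu_2}(\beta)=\lim_{t\to+\infty}\frac{-\log\pp(\mathcal E_t|\tilde Y)}{t},\qquad
 \delta_{\mu_1,\mu_2}(\beta)=\lim_{t\to+\infty}\frac{-\log\pp(\mathcal E_t)}{t}
\]
exist, the first a.s.\ and in $L^p$ for all $1\le p<\infty$. They are deterministic, even in $\beta$
and independent of $x,y,a,b$. The function $\gamma_{\mu_1,\mu_2}$ is convex, and
$\gamma_{\mu_1,\mu_2}(\beta)>\delta_{\mu_1,\mu_2}(\beta)>0$ for $\beta\ne0$.
\end{thm}

The statement in \cite{MM} also includes the convexity of $\delta_{\mu_1,\mu_2}$. We omit it because
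it cannot hold for all pairs of rates, see Remark \ref{rem:delta}.

\subsection{Random walks in random environment}

Let $\nu=(\nu_n)_{n\ge1}$ be i.i.d.\ random probability measures on $\R$. Given $\nu$, let $S$ start
from $0$ and have independent steps, the $n$-th one of law $\nu_n$. Put $W_n:=-\E(S_n|\nu)$ and
$B_n:=S_n+W_n$. We assume that, for some constants $c,C>0$,
\[
 \E W_1=0,\qquad \Var B_1>0,\qquad \E e^{c|W_1|}<+\infty,\qquad \E(e^{c|B_1|}|\nu)\le C\ \text{ a.s.}
\]
An example is $S=B-W$ for two independent centered walks with exponential moments. The next result
contains \cite[Theorems 1.9 and 1.10]{MM}.

\begin{thm}\label{thm:RW}
Let $f(n)=o(\sqrt n)$, $x>0$ and $0\le a<b\le+\infty$. Denote by $\mathcal A_x$ the event that
$\pp(\forall_{1\le n\le N}\,x+S_n\ge f(n)|\nu)>0$ for every $N$, and put
\[
 p_N:=\pp\big(\forall_{1\le n\le N}\,x+S_n\ge f(n),\ S_N\in(a\sqrt N,b\sqrt N)\,\big|\,\nu\big).
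\]
Then $-\log p_N/\log N\to\gamma\big(\sqrt{\Var W_1/\Var B_1}\big)$ a.s.\ on $\mathcal A_x$. Outside
$\mathcal A_x$ one has $p_N=0$ for large $N$.
\end{thm}

\subsection{Related works}

The only earlier proof of Theorem \ref{thm:BM} that we know is the one in \cite{MM}. We keep several
of its ideas: the passage to OU processes, Kingman's theorem, positive correlations, log-concavity
as the source of convexity, a final time interval on which the process relaxes, and strong
approximation for walks. In that proof the wall is cut into large excursions, and the strict
inequality is obtained by resampling their signs one at a time. Each resampling has to give a
uniform gain, which requires concentration estimates for processes conditioned on a long past or a
long future \cite[Section 4]{MM}. Our proof has no excursions and no estimates on conditioned
processes, and it uses no result of \cite{MM}.

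The individual tools are classical. For a deterministic level, Slepian's inequality and
subadditivity are the usual route to a persistence exponent \cite{Sl,LS}. Continuity in the level is
studied in \cite{FFM}, where it is also noted that log-concavity gives it for small ball exponents.
Cameron-Martin shifts are applied to persistence in \cite{AD}. Lemma \ref{lem:tube} is a crude form
of the standard lower bound for shifted Gaussian balls. Tubes around a frozen Brownian path are
analysed much more precisely in \cite{DL,Lv}. Finally, adding a centered function of the disorder
before applying Jensen's inequality, as we do in Section \ref{sec:relevance}, is Morita's
constrained annealing \cite{Mo,CG}. Our observation is that here this operation simply raises the
wall, so that its effect can be read off from convexity.

\subsection{Organization of the paper}

Section \ref{sec:prelim} contains the Gaussian tools and the one estimate we need. The exponent is
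constructed in Section \ref{sec:existence} and compared with the annealed one in Section
\ref{sec:relevance}. Theorem \ref{thm:BM} follows at the beginning of Section \ref{sec:proofs}, and
its proof uses nothing after that point. The rest of Section \ref{sec:proofs} and Section
\ref{sec:RW} treat the other statements. Section \ref{sec:open} mentions two questions.

\section{Preliminaries}\label{sec:prelim}

A stationary OU process $X$ of rate $\mu$ is centered and Gaussian, with covariance
$e^{-\mu|s-r|}/(2\mu)$. For $u\ge0$ and $z\in\R$,
\begin{equation}\label{eq:restart}
 X^{u,z}_s:=X_s+(z-X_u)e^{-\mu(s-u)},\qquad s\ge u,
\end{equation}
is an OU process started from $z$ at time $u$, independent of $(X_s)_{s\le u}$. The letter $C$
denotes finite constants whose value may change between lines.

\subsection{Gaussian tools}

\begin{fact}\label{fact:gauss}
Let $U,V$ be Gaussian vectors and let $h,h'$ be deterministic vectors. Inequalities between vectors
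are coordinatewise.
\begin{enumerate}
\item (Slepian \cite{Sl}) If $U,V$ have the same means and variances and
$\Cov(U_i,U_j)\ge\Cov(V_i,V_j)$ for all $i,j$, then $\pp(U\ge h)\ge\pp(V\ge h)$. As a special case,
for any jointly Gaussian pair $(U,V)$ with $\Cov(U_i,V_j)\ge0$ for all $i,j$,
\begin{equation}\label{eq:slepian}
 \pp(U\ge h,\ V\ge h')\ge\pp(U\ge h)\,\pp(V\ge h').
\end{equation}
\item (Pr\'ekopa \cite{Pr}) The function $h\mapsto-\log\pp(U\ge h)$ is convex.
\item (Cameron-Martin) If $G$ is a centered real variable, jointly Gaussian with $U$, then the law of
$U$ under $e^{G-\frac12\Var G}\,\pp$ is the law of $U+\Cov(G,U)$ under $\pp$.
\end{enumerate}
\end{fact}

By considering finer and finer finite sets of times, these statements extend to continuous Gaussian
processes and continuous barriers on compact intervals.

\subsection{Following a rough wall}

For $f:\R_+\to\R$ define
\[
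 H_k(f):=1+\sup_{[k,k+1]}|f|+\sup_{k\le r<s\le k+1}\frac{|f(s)-f(r)|}{(s-r)^{1/3}},\qquad
 K_{u,v}(f):=\sum_{k=\lfloor u\rfloor}^{\lfloor v\rfloor}H_k(f)^6 .
\]
Suppose that $f=\beta Y+\lambda$, where $Y$ is an OU process, stationary or started from a fixed
point. By Kolmogorov's continuity criterion, stationarity and \eqref{eq:restart}, the sequence
$H_k(f)$ is bounded in every $L^p$. The Borel-Cantelli lemma then gives $H_k(f)=O(k^{1/24})$ a.s.
Hence $f(t)=o(t)$ a.s., and
\begin{equation}\label{eq:K}
 \sup_{t\ge1}\frac{\|K_{0,t}(f)\|_{L^p}}{t}<+\infty,\qquad
 K_{0,\sqrt t}(f)+K_{t-\sqrt t,t}(f)=O(t^{3/4})\quad\text{a.s.}
\end{equation}

\begin{lem}\label{lem:tube}
Given $\mu,d>0$ and $0\le a<b\le+\infty$, there is a constant $C$ with the following property. If
$f$ is a deterministic continuous function, $v\ge u+1$, and $X$ is an OU process of rate $\mu$
started from $f(u)+d$ at time $u\ge0$, then
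\[
 \pp\big(X\ge f\on[u,v],\ X_v-f(v)\in(a,b)\big)\ge e^{-CK_{u,v}(f)}.
\]
\end{lem}

\begin{proof}
We may assume $K_{u,v}(f)<+\infty$. Fix $c\in(a,b)$ and $0<\eta<\frac13\min(d,c-a,b-c)$. Cut each
$[k,k+1]$ into $\lceil(H_k/\eta)^3\rceil$ equal pieces and let $g$ be the corresponding linear
interpolation of $f$. The oscillation of $f$ on a piece is at most $\eta$, so $|g-f|\le\eta$, and
$|g|+|g'|\le CH_k^3$ on $[k,k+1]$. Let $h:=g+\phi$, where $\phi$ is affine with
$\phi(u)=d+f(u)-g(u)$ and $\phi(v)=c$. Then $h(u)=X_u$ and $\phi>2\eta$ on $[u,v]$. The event in the
lemma therefore contains $\{|X-h|\le\eta\on[u,v]\}$.

Let $\xi$ be the Brownian motion driving $X$, and put
\[
 U_s:=\int_u^se^{-\mu(s-r)}\dd\xi_r,\qquad G:=-\int_u^v(h'+\mu h)\dd\xi .
\]
Then $X-h=U+\Cov(G,U)$ and $\Var G\le CK_{u,v}(f)$. Since $(G,U)$ and $(-G,-U)$ have the same law,
the Cameron-Martin formula gives, with suprema over $[u,v]$,
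\[
 \pp(\sup|X-h|\le\eta)=e^{-\frac12\Var G}\,\E\big[\cosh G;\ \sup|U|\le\eta\big]
 \ge e^{-CK_{u,v}(f)}\,\pp(\sup|U|\le\eta).
\]
Finally, consider the $\lceil v-u\rceil\le K_{u,v}(f)$ times $j=u,u+1,\dots$ smaller than $v$. The
events $\{|U^{j,0}|\le\eta(1-e^{-\mu})/2\on[j,j+1]\}$ are independent and have the same positive
probability. If they all occur, then by induction $|U_j|\le\eta/2$ for each $j$, and
$\sup|U|\le\eta$.
\end{proof}

\section{Existence and properties of the exponent}\label{sec:existence}

From now on $X,Y$ are independent \emph{stationary} OU processes of rates $\mu_1,\mu_2$. We write
$Z:=X-\beta Y$ and $\pq:=\pp(\,\cdot\,|Y)$. For $\lambda\in\R$ we define the quenched and annealed
costs
\[
 q_{u,v}(\lambda):=-\log\pq(Z\ge\lambda\on[u,v]),\qquad
 \bar q_t(\lambda):=-\log\pp(Z\ge\lambda\on[0,t]).
\]

\subsection{The stationary problem}

\begin{lem}\label{lem:stationary}
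There are finite deterministic limits
\[
 \Gamma_\beta(\lambda)=\lim_{t\to+\infty}\frac{q_{0,t}(\lambda)}t\quad\text{a.s.\ and in }L^1,\qquad
 \Delta_\beta(\lambda)=\lim_{t\to+\infty}\frac{\bar q_t(\lambda)}t .
\]
Both are even in $\beta$ and convex, hence continuous, in $\lambda$. Moreover, $\Gamma_\beta(0)$ is
convex in $\beta$, and we have $\Gamma_\beta(0)\le C(1+\beta^2)$ and
$\Delta_\beta(\lambda)\le\bar q_1(\lambda)$.
\end{lem}

\begin{proof}
Let $M:=\sup_{[0,1]}|\beta Y+\lambda|$. If $X_0\ge e^{\mu_1}(M+1)$ and $X^{0,0}\ge-1$ on $[0,1]$,
then $Z\ge\lambda$ on $[0,1]$. These two events are independent under $\pq$, so
$q_{0,1}\le C(1+M^2)$ by the Gaussian tail estimate. Thus $q_{0,1}$ is integrable, and
$\bar q_1\le\E q_{0,1}$ by Jensen's inequality.

The covariances of $Z$ are non-negative under both $\pq$ and $\pp$. By \eqref{eq:slepian},
$q_{u,w}\le q_{u,v}+q_{v,w}$ and $\bar q_{s+t}\le\bar q_s+\bar q_t$. The unit shift of $Y$ is mixing,
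so Kingman's subadditive ergodic theorem \cite{Ki} and Fekete's lemma give deterministic limits along
the integers, bounded by $\E q_{0,1}$ and $\bar q_1$ respectively. Monotonicity in $t$ extends the
convergence to real times. The convexity statements hold for $\E q_{0,t}$ and $\bar q_t$ by Fact
\ref{fact:gauss}(2), and they pass to the limit. Evenness holds because $-Y$ has the law of $Y$.
\end{proof}

For later use we note that subadditivity and monotonicity also give
\begin{equation}\label{eq:sandwich}
 q_{0,v}-q_{0,u}\le q_{u,v}\le q_{0,v}.
\end{equation}

\subsection{Prescribing the two ends}

We realize the processes of Theorem \ref{thm:OU} as $\tilde X:=X^{0,x}$ and $\tilde Y:=Y^{0,y}$, and
we put $D:=\tilde X-\beta\tilde Y$. The event \eqref{eq:event} then satisfies
$\pp(\mathcal E_t|\tilde Y)=\pq(\mathcal E_t)$.

\begin{prop}\label{prop:ends}
If $x>\beta y$, then $-\frac1t\log\pq(\mathcal E_t)\to\Gamma_\beta(0)$ a.s.\ and in $L^p$ for all
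$1\le p<\infty$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:tube} with $f=\beta\tilde Y$ and \eqref{eq:K}, the variables
$\frac1t\log\pq(\mathcal E_t)$, $t\ge1$, are bounded in every $L^p$. It is thus enough to prove
almost sure convergence. Fix a rational $\epsilon>0$ and a typical realization of $Y$. Let
\[
 \ell:=\sqrt t,\qquad u:=t-\ell,\qquad \mathcal G:=\{|X_0|\le t,\ |X_u|\le t\}.
\]
The probability $\pq(\mathcal G^c)\le4e^{-\mu_1t^2}$ is negligible on the exponential scale. For
large $t$, \eqref{eq:restart} and $Y_u=o(t)$ show that on $\mathcal G$
\begin{equation}\label{eq:close}
 |D-Z|\le\epsilon\on[\ell,u]\qquad\text{and}\qquad D_u\le2t .
\end{equation}
Moreover, $q_{\ell,u}(\lambda)/t\to\Gamma_\beta(\lambda)$ for rational $\lambda$, by
\eqref{eq:sandwich}. The upper bound follows at once:
\[
 \pq(\mathcal E_t)\le e^{-q_{\ell,u}(-\epsilon)}+\pq(\mathcal G^c)=e^{-t\Gamma_\beta(-\epsilon)+o(t)}.
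\]

For the lower bound, note that $\Cov(\tilde X_s,X_r)=\Cov(\tilde X_s,\tilde X_r)\ge0$. Hence
\eqref{eq:slepian} applies under $\pq$ to the events $\{D\ge0\on[0,\ell]\}$ and
$\{Z\ge2\epsilon\on[\ell,u]\}$. The first has probability $e^{-o(t)}$ by Lemma \ref{lem:tube} and
\eqref{eq:K}. Using \eqref{eq:close} we obtain
\begin{equation}\label{eq:uptou}
 \pq\big(D\ge0\on[0,u],\ \epsilon\le D_u\le2t\big)\ge e^{-q_{\ell,u}(2\epsilon)-o(t)}-\pq(\mathcal G^c)
 =e^{-t\Gamma_\beta(2\epsilon)+o(t)}.
\end{equation}
Now restart from height $\epsilon$ at time $u$, that is, consider
\[
 D'_s:=D_s-(D_u-\epsilon)e^{-\mu_1(s-u)},\qquad s\in[u,t].
\]
Under $\pq$ this process is independent of $(D_s)_{s\le u}$. Fix $b'\in(a,b)$. By Lemma
\ref{lem:tube} and \eqref{eq:K} again, $D'$ stays non-negative and ends in $(a,b')$ with probability
$e^{-o(t)}$. On the event in \eqref{eq:uptou} we have $D\ge D'$ and
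$D_t-D'_t\le2te^{-\mu_1\ell}\to0$. For large $t$ these two events together imply $\mathcal E_t$, so
$\pq(\mathcal E_t)\ge e^{-t\Gamma_\beta(2\epsilon)+o(t)}$. We conclude by letting $\epsilon\to0$,
since $\Gamma_\beta$ is continuous.
\end{proof}

\section{Relevance of the disorder}\label{sec:relevance}

A stationary OU process of rate $\mu$ can be written as $e^{-\mu s}\xi_{e^{2\mu s}}/\sqrt{2\mu}$ for
a Brownian motion $\xi$. By the arcsine law, it is non-negative on $[0,t]$ with probability
$\frac1\pi\arcsin e^{-\mu t}$. The correlation function of $Z$ is a convex combination of
$e^{-\mu_1|s|}$ and $e^{-\mu_2|s|}$, so Slepian's inequality gives
\begin{equation}\label{eq:annealed}
 \min(\mu_1,\mu_2)\le\Delta_\beta(0)\le\max(\mu_1,\mu_2),\qquad \Gamma_0(0)=\Delta_0(0)=\mu_1 .
\end{equation}

\begin{prop}\label{prop:gap}
If $\beta\ne0$, then $\Gamma_\beta(0)>\Delta_\beta(0)$.
\end{prop}

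\begin{proof}
For $\lambda>0$ consider the centered Gaussian variable
\[
 G:=\frac\lambda\beta\Big(\mu_2Y_0+\mu_2Y_t+\mu_2^2\int_0^tY_r\dd r\Big).
\]
For every $s\in[0,t]$,
\[
 \Cov(G,\beta Y_s)=\frac\lambda2\Big(e^{-\mu_2s}+e^{-\mu_2(t-s)}+\mu_2\int_0^te^{-\mu_2|s-r|}\dd r\Big)=\lambda .
\]
Hence $\Cov(G,Z_s)=-\lambda$ and $\Var G=(\lambda/\beta)^2(2\mu_2+\mu_2^2t)$. We apply the
Cameron-Martin formula, condition on $Y$, and use Jensen's inequality:
\[
 e^{-\bar q_t(\lambda)}=\E\big[e^{G-\frac12\Var G};\ Z\ge0\on[0,t]\big]
 =\E\,e^{G-\frac12\Var G-q_{0,t}(0)}\ge e^{-\frac12\Var G-\E q_{0,t}(0)}.
\]
Letting $t\to+\infty$ yields
\begin{equation}\label{eq:key}
 \Gamma_\beta(0)\ge\Delta_\beta(\lambda)-\frac{\mu_2^2\lambda^2}{2\beta^2}.
\end{equation}
On the other hand, $\Delta_\beta(-L)\le\bar q_1(-L)\to0$ as $L\to+\infty$, while $\Delta_\beta(0)>0$.
So the slope $\kappa:=(\Delta_\beta(0)-\Delta_\beta(-L))/L$ is positive for some $L>0$. By convexity,
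$\Delta_\beta(\lambda)\ge\Delta_\beta(0)+\kappa\lambda$ for all $\lambda>0$. The right-hand side of
\eqref{eq:key} therefore exceeds $\Delta_\beta(0)$ when $\lambda$ is small.
\end{proof}

\section{Proof of the results in continuous time}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:BM}]
Take $\mu_1=\mu_2=1/2$ and $\gamma(\beta):=\Gamma_\beta(0)$. The processes
\[
 \tilde X_s=e^{-s/2}(x+B_{e^s-1}),\qquad \tilde Y_s=e^{-s/2}W_{e^s-1}
\]
are independent OU processes of rate $1/2$, started from $x$ and $0$. With $T:=\log(1+t)$, the event
in the theorem is
\[
 \{D\ge0\on[0,T],\ D_T\in J_t\},\qquad
 J_t:=\Big(\frac{x+a\sqrt t}{\sqrt{1+t}},\frac{x+b\sqrt t}{\sqrt{1+t}}\Big).
\]
If $a<a'<b'<b$, then $(a',b')\subset J_t\subset(0,+\infty)$ for large $t$. Since $T\sim\log t$,
Proposition \ref{prop:ends} applied to these two fixed intervals gives the convergence, a.s.\ and in
$L^p$. Lemma \ref{lem:stationary} shows that $\gamma$ is even and convex. By \eqref{eq:annealed} we
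have $\gamma(0)=\Delta_\beta(0)=1/2$, so Proposition \ref{prop:gap} gives $\gamma(\beta)>1/2$ for
$\beta\ne0$. Finally, a convex function with a strict minimum at $0$ increases strictly to $+\infty$
on $[0,+\infty)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:shape}]
Let $\Phi$ be the standard normal distribution function. Ehrhard's inequality \cite{Eh} states that,
for a Gaussian measure $m$ on $\R^n$, non-empty convex sets $A,A'$ and $\theta\in(0,1)$,
\[
 \Phi^{-1}\big(m(\theta A+(1-\theta)A')\big)\ge\theta\,\Phi^{-1}(m(A))+(1-\theta)\,\Phi^{-1}(m(A')).
\]
Applying it to orthants and refining the set of times, we see that $-\Phi^{-1}(e^{-q_{0,t}(0)})$ is
convex in $\beta$. We divide by $\sqrt{2t}$ and use $-\Phi^{-1}(e^{-q})\sim\sqrt{2q}$ as
$q\to+\infty$. It follows that $\sqrt\gamma$ is convex. By Theorem \ref{thm:BM} this positive
function is constant on no interval, so its square is strictly convex. Furthermore, for $\beta>0$
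the slope $(\sqrt{\gamma(\beta)}-\sqrt{\gamma(0)})/\beta$ is positive and non-decreasing. It is
bounded because $\gamma(\beta)\le C(1+\beta^2)$, so it has a limit in $(0,+\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:OU}]
Put $\gamma_{\mu_1,\mu_2}(\beta):=\Gamma_\beta(0)$ and $\delta_{\mu_1,\mu_2}(\beta):=\Delta_\beta(0)$.
After Sections \ref{sec:existence} and \ref{sec:relevance}, only the annealed limit remains. We
follow the proof of Proposition \ref{prop:ends} under $\pp$, adding the conditions
$|Y_0|,|Y_u|\le t$ to $\mathcal G$. The probability $\pp(\mathcal G^c)$ is still negligible. For $t$
above a deterministic threshold, on $\mathcal G$ we have $|D-Z|\le\epsilon$ on $[\ell,u]$ and
$\tilde X_u,\tilde Y_u\le2t$. In particular,
$\pp(\mathcal E_t)\le e^{-\bar q_{u-\ell}(-\epsilon)}+\pp(\mathcal G^c)=e^{-t\Delta_\beta(-\epsilon)+o(t)}$.

For the lower bound we may assume $\beta\le0$, changing the signs of $Y$ and $y$ if needed. All
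covariances between $D,Z,\tilde X,\tilde Y$ are then non-negative, so \eqref{eq:slepian} applies to
the events
\[
 \{D\ge0\on[0,\ell]\},\qquad\{Z\ge\epsilon\on[\ell,u]\},\qquad\{\tilde X_u\ge1,\ \tilde Y_u\ge0\}.
\]
The first has probability at least $e^{-C\ell}$, by Lemma \ref{lem:tube}, \eqref{eq:K} and Jensen's
inequality. The probability of the third has a positive limit. Thus
\[
 \pp\big(D\ge0\on[0,u],\ \tilde X_u\in[1,2t],\ \tilde Y_u\in[0,2t]\big)\ge e^{-t\Delta_\beta(\epsilon)+o(t)}.
\]
Let $D':=X^{u,1}-\beta Y^{u,0}$. On the last event $D\ge D'$ on $[u,t]$, and $D_t-D'_t\to0$
uniformly. The process $D'$ is independent of that event. As for the first event above, it stays
non-negative and ends in $(a,b')$ with probability at least $e^{-C\ell}$. Hence
$\pp(\mathcal E_t)\ge e^{-t\Delta_\beta(\epsilon)+o(t)}$, and we let $\epsilon\to0$.
\end{proof}

\begin{rem}\label{rem:delta}
By \eqref{eq:annealed}, $\delta_{\mu_1,\mu_2}$ is bounded on $\R$, so it is convex if and only if it
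is identically $\mu_1$. This is the case when $\mu_1=\mu_2$. However,
$\delta_{\mu_1,\mu_2}(1)=\delta_{\mu_2,\mu_1}(1)$, since $X-Y$ and $Y-X$ have the same law. For
$\mu_1\ne\mu_2$, at least one of these two functions is therefore not convex.
\end{rem}

\section{Proof of the result for random walks}\label{sec:RW}

We use two classical coupling theorems.

\begin{fact}\label{fact:coupling}
\begin{enumerate}
\item (Koml\'os-Major-Tusn\'ady \cite{KMT}) A centered random walk $W$ whose steps have an exponential
moment and variance $\beta^2$ can be coupled with a Brownian motion $\hat W$ so that
$W_n-\beta\hat W_n=O(\log n)$ a.s.
\item (Sakhanenko \cite{Sa}, see also \cite[Theorem 9.6]{GLP}) Let $p\ge2$, and let $B_n$, $n\le N$,
be the partial sums of independent centered variables $\zeta_j\in L^p$. Put $V_n:=\Var B_n$. There is
a coupling with a Brownian motion $\hat B$ such that
$\E\max_{n\le N}|B_n-\hat B_{V_n}|^p\le C_p\sum_{j\le N}\E|\zeta_j|^p$, where $C_p$ depends only on $p$.
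\end{enumerate}
\end{fact}

After scaling we may assume $\Var B_1=1$, and we put $\beta:=\sqrt{\Var W_1}$. We adjoin to the
environment the Brownian motion $\hat W$ of Fact \ref{fact:coupling}(1) and freeze $(\nu,\hat W)$. In
this section $\pq$ denotes probability in the frozen environment. For a Brownian motion $\hat B$
under $\pq$, let
\[
 X_s:=e^{-s/2}\hat B_{e^s},\qquad Y_s:=e^{-s/2}\hat W_{e^s},\qquad R_s:=e^{-s/2}S_{\lfloor e^s\rfloor}.
\]
Then $Z$, $q_{u,v}$ and $\Gamma_\beta$ are as in Section \ref{sec:existence}, with $\mu_1=\mu_2=1/2$.

\begin{lem}\label{lem:coupling}
Almost surely, for all $\eta\in(0,1)$, $\epsilon,A>0$ and all large $t$, one can couple $S$ and
$\hat B$ so that $\pq(\sup_{[\eta t,t]}|R-Z|>\epsilon)\le e^{-At}$.
\end{lem}

\begin{proof}
Apply Fact \ref{fact:coupling}(2) under $\pq$, with $N=\lfloor e^t\rfloor$ and $p>2(A+1)/\eta$. For
$r=e^s$ and $n=\lfloor r\rfloor$ we have
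\[
 \sqrt r\,(R_s-Z_s)=(B_n-\hat B_{V_n})+(\hat B_{V_n}-\hat B_r)-(W_n-\beta\hat W_r).
\]
The last term is frozen and is $o(\sqrt r)$. The steps of $B$ have uniformly bounded $p$-th moments
under $\pq$, so the first term exceeds $\epsilon e^{\eta t/2}/3$ in modulus for some $n\le N$ with
probability at most $Ce^{t-p\eta t/2}$. Next, $V_n$ is a sum of bounded i.i.d.\ variables of mean
$1$, so a.s.\ $|V_n-n|\le n^{2/3}$ for large $n$. The middle term is then bounded by the oscillation
of $\hat B$ on $[n-n^{2/3},n+n^{2/3}]$. This exceeds $\epsilon\sqrt n/3$ with probability at most
$Ce^{-n^{1/3}/C}$, and it remains to sum over $n\ge\lfloor e^{\eta t}\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:RW}]
The claim outside $\mathcal A_x$ is immediate, so we work on $\mathcal A_x$. The function
$\varphi(s):=e^{-s/2}(f(\lfloor e^s\rfloor)-x)$ tends to $0$, and for $t=\log N$
\[
 p_N=\pq\big(R\ge\varphi\on[0,t],\ R_t\in(a,b)\big).
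\]
Fix $c\in(a,b)$, $\eta\in(0,1)$ and a rational $0<\epsilon<\frac14\min(c-a,b-c)$. Let
$\theta:=\Gamma_\beta(5\epsilon)/(1-\eta)$ and $A>\theta$. Lemma \ref{lem:coupling} and
\eqref{eq:sandwich} give the upper bound
\[
 p_N\le e^{-q_{\eta t,t}(-2\epsilon)}+e^{-At}\le e^{-(1-\eta)t\,\Gamma_\beta(-2\epsilon)+o(t)}.
\]

For the lower bound, let $\pi(t):=-\log\pq(R\ge\varphi\on[0,t])$ for real $t\ge0$. This function is
non-decreasing, and it is finite on $\mathcal A_x$. Increasing events of independent variables are
positively correlated (Harris's inequality \cite{Ha}). Applying this to the steps of $S$, we get for
large $t$
\begin{align*}
 \pi(t)&\le-\log\pq\big(R\ge\varphi\on[0,t],\ R_t\ge4\epsilon\big)\\
 &\le\pi(\eta t)-\log\pq\big(R\ge4\epsilon\on[\eta t,t]\big)
 \le\pi(\eta t)+t\,\Gamma_\beta(5\epsilon)+o(t),
\end{align*}
where the last step uses Lemma \ref{lem:coupling} and \eqref{eq:sandwich}. Iterating down to a
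bounded time shows that every member of this chain is at most $\theta t+o(t)$. We use this at time
$u:=t-\sqrt t$. Since $\pq(R_u>2t)\le e^{-Au}+\pq(X_u>t)$ is negligible,
\begin{equation}\label{eq:walk}
 \pq\big(R\ge\varphi\on[0,u],\ 4\epsilon\le R_u\le2t\big)\ge e^{-\theta t+o(t)}.
\end{equation}

As before, we restart at time $u$. For $s\in[u,t]$ put $R'_s:=R_s-(R_u-4\epsilon)e^{-(s-u)/2}$, and
define $Z'$ from $Z$ in the same way. By Lemma \ref{lem:tube} for the wall $\beta Y+3\epsilon$ and
\eqref{eq:K}, we have $Z'\ge3\epsilon$ on $[u,t]$ and $|Z'_t-c|<\epsilon$ with probability
$e^{-o(t)}$. By Lemma \ref{lem:coupling}, $|R'-Z'|\le2\epsilon$ outside an event of probability at
most $e^{-At}$. Hence the event $\{R'\ge\epsilon\on[u,t],\ |R'_t-c|<3\epsilon\}$ has probability
$e^{-o(t)}$. It depends only on the steps after time $\lfloor e^u\rfloor$, so it is independent of
the event in \eqref{eq:walk}. On the latter, $R\ge R'$ and $R_t-R'_t\le\epsilon$ for large $t$.
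Therefore $p_N\ge e^{-\theta t+o(t)}$. As $\epsilon,\eta\to0$, the exponents in both bounds tend to
$\Gamma_\beta(0)=\gamma(\beta)$.
\end{proof}

\section{Discussion and open questions}\label{sec:open}

Inequality \eqref{eq:key} bounds the quenched exponent from below using only annealed exponents at
positive levels. Is the optimized bound asymptotically sharp for $\gamma(\beta)-1/2$ as $\beta\to0$?
At the other extreme, the proof of Corollary \ref{cor:shape} does not identify the limit of
$\gamma(\beta)/\beta^2$, and it would be interesting to compute it.

\end{document}
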